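# Singularities without touchdown in the free boundary model of an electrostatic membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Laurençot and Walker conjectured that every finite time singularity of the free boundary MEMS membrane model is a touchdown on the ground plate. We show that the answer depends on $\lambda\varepsilon^2$, where $\lambda$ is the voltage parameter and $\varepsilon$ the aspect ratio. The conjecture is false when $\lambda\varepsilon^2$ exceeds an absolute constant: smooth solutions form vertical jumps at the endpoints while staying away from the ground plate. It is true when $\lambda\varepsilon^2$ is below another absolute constant.

## 1. The problem and the results

Let $\lambda,\varepsilon>0$. The deflection $u$ of the membrane and the potential $\psi$ solve

$$
\begin{aligned}
&u_t-u_{xx}=-\lambda(\varepsilon^2\psi_x^2+\psi_z^2)|_{z=u}\quad(|x|<1),\qquad u(t,\pm1)=0,\quad u(0)=u^0,\\
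&\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\{|x|<1,\ -1<z<u\},\qquad \psi=\tfrac{1+z}{1+u}\ \text{ on its boundary}.
\end{aligned}\tag{1}
$$

We use the following facts from [1, Theorem 1.1]. Let $2<q<\infty$, $u^0\in W_q^2(-1,1)$, $u^0(\pm1)=0$ and $u^0>-1$. There is a unique maximal solution $u\in C^1([0,T_m);L_q)\cap C([0,T_m);W_q^2)$ with $u>-1$ and $\psi(t)\in W_2^2$. Evenness and nonpositivity are preserved. If $T_m<\infty$, then either $\inf u=-1$ (*touchdown*) or $\|u(t)\|_{W^2_q}$ is unbounded.

**Previous results.** For large $\lambda$ one has $T_m<\infty$ [1, 5]. The authors of [1] "strongly believe" that touchdown occurs whenever $T_m<\infty$. With a fourth-order bending term added, this was proved by Laurençot and Walker for beams [3] and clamped plates [6], and by Nik for hinged plates [7]. For (1), it is recorded as open in [6, Remark 2.3]; see also the survey [4]. To my knowledge, neither a touchdown nor a singularity without touchdown had been established for (1).

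In Section 4 we construct a bounded, increasing, concave solution of

$$F''-\tfrac y2F'+F^2/y^2=0\quad(y>0),\qquad F(0)=0.\tag{2}$$

Put $\mu_*=F(\infty)>0$.

**Theorem A.** *Let $\lambda\varepsilon^2>\mu_*$ and $0<\beta<\min\{\mu_*,\lambda\varepsilon^2-\mu_*\}$. For every sufficiently small $r>0$, the solution with the smooth initial value*
$$u^0(x)=-\frac1{\lambda\varepsilon^2}F\Big(\frac{1-x^2}{r}\Big)$$
*has $T_m<\infty$ and satisfies, for $0\le t<T_m$,*
$$u\ge-\frac{\mu_*+\beta}{\lambda\varepsilon^2}>-1,\qquad \|u_x(t)\|_\infty\ge C^{-1}(T_m-t)^{-1/2}.$$
*Moreover, $\limsup_{t\to T_m}u(t,x)\le-(\mu_*-\beta)/(\lambda\varepsilon^2)$ for every $|x|<1$.*

**Theorem B.** *There is an absolute constant $\mu_0>0$ such that every solution with $T_m<\infty$ and $\inf u>-1$ satisfies*
$$\liminf_{t\to T_m,\ |x|\to1}u(t,x)\le-\frac{\mu_0}{\lambda\varepsilon^2}.$$
*In particular, if $\lambda\varepsilon^2\le\mu_0$, every finite time singularity is a touchdown.*

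**Corollary C.** *If $\varepsilon<1/\pi$ and $\pi(1-\pi\varepsilon)^{-2}<\lambda\le\mu_0\varepsilon^{-2}$, every solution with $u^0\le0$ touches down in finite time.*

Thus the conjecture is false, and a jump at an endpoint is the only way it can fail. I do not determine whether it holds for $\mu_0<\lambda\varepsilon^2\le\mu_*$.

**Method.** The starting point is the idea of [3]: while the gap stays open, control the solution through the gradient flow identity and by testing Laplace's equation with vertical derivatives (see also the Rellich identities in [2, 6]). Without bending, the energy is not coercive. Instead we rescale at an endpoint and use the identity to bound the dissipation outside a collapsing core. This keeps the outer part of the membrane from disturbing the core. We also use the classical hodograph, Carleman and Campanato methods, similarity variables [9], and topological shooting as in [10].

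## 2. Estimates independent of the slope

Put $\mu=\lambda\varepsilon^2$ and $L=2\lambda\varepsilon$. Take $(\lambda^2\varepsilon^2t,\ \lambda\varepsilon(1+x),\ -\mu z)$ as new variables, keep the name $T_m$ for the existence time, and set $v=-\mu u$, $w=\mu(1-\psi)$. Then

$$v_t-v_{xx}=g[v]:=|\nabla w|^2(x,v(x)),\qquad v(t,0)=v(t,L)=0.$$

Here $w$ is harmonic in $\Omega=\{0<x<L,\ v(x)<z<\mu\}$, vanishes on the graph of $v$, and equals $z$ on the rest of $\partial\Omega$. Touchdown means $\sup v=\mu$. Write
$$d(x)=\min(x,L-x),\qquad \mathcal E(v)=\int_\Omega|\nabla w|^2.$$
Call $v\in W_q^2(0,L)$ *admissible* if it vanishes at the endpoints and $v<\mu$.

For such $v$, the potential $w\in W_2^2(\Omega)$ is $C^1$ on $\overline\Omega$ away from $(0,0)$ and $(L,0)$. The harmonic function $w_z\in H^1$ has nonnegative trace, equal to $1$ on the walls. By the maximum principle and Hopf's lemma, $w_z>0$ away from those two corners.

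Define $\zeta$ by $w(x,\zeta(x,\theta))=\theta$ for $0\le\theta\le\mu$. Let $G(x,\theta)$ and $B(x,\theta)$ be the values of $|\nabla w|^2$ and $-w_x$ at $(x,\zeta)$. The chain rule and $\Delta w=0$ give

$$G=(1+\zeta_x^2)/\zeta_\theta^2,\qquad B=\zeta_x/\zeta_\theta,\qquad G_\theta=2B_x .$$

**Lemma 1.** *For admissible $v,\tilde v$ and Lipschitz $\chi$ compactly supported in $(0,L)$,*
$$\Big|\,\|\chi\sqrt{g[v]}\|_2-\|\chi\sqrt{G(\cdot,\theta)}\|_2\Big|\le2\theta\|\chi'\|_2,\tag{3}$$
$$\mathcal E(\tilde v)\ge\mathcal E(v)+\int_0^L g[v](\tilde v-v)\,dx.\tag{4}$$

*Proof.* We have $\frac d{d\theta}\int G\chi^2=-4\int B\chi\chi'$ and $B^2\le G$. This gives (3).

Next, $\mathcal E(v)=\iint(1+\zeta_x^2)/\zeta_\theta\,dx\,d\theta$. The integrand is convex in $\nabla\zeta$, and its gradient $(2B,-G)$ is a divergence free field. Integrate the tangent inequality by parts. Since $\tilde\zeta-\zeta$ equals $\tilde v-v$ on $\theta=0$ and vanishes on the other three sides, we get (4). Cutting off the two corners causes an error that tends to zero, because $B,G\in L_2(dx\,d\theta)$ and the gradients of the shrinking cutoffs are bounded in $L_2$. ∎

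Along a solution, $g\in C([0,T_m);L_q)$. Using (4) in both directions gives $\frac d{dt}\mathcal E(v)=\int gv_t$, and hence the energy identity of [3] in the present setting:

$$\frac d{dt}\Big(\frac12\int v_x^2-\mathcal E(v)\Big)=-\int v_t^2.\tag{5}$$

In the next two lemmas, $C$ and $K$ depend only on $\mu,L,\kappa,M$.

**Lemma 2.** *Let $v$ be admissible with $-M\le v\le\mu-\kappa$, where $\kappa>0$. Then*
$$w\le z^++d\log(K/d),\qquad \int_{d\ge r}g\le C/r.\tag{6}$$
*For $r\le\min(\kappa,L/8)$ and an absolute constant $C_0$,*
$$\int_{r\le d\le2r}g\le \frac{C_0}r\Big(\sup_{d\le4r}v\Big)^2+Cr^{3/5}.\tag{7}$$

*Proof.* With $\xi=x+iz$ and $K$ large, the harmonic function $\frac z2-\frac1\pi\operatorname{Re}(\xi\log(\xi/K))$ lies between $z^+$ and $z^++x\log(K/x)$ on $\Omega$. It therefore dominates $w$. The other wall is treated in the same way.

Comparison also gives $w\ge\mu(z-\mu+\kappa)/\kappa$, so $G(\cdot,\mu)\le\mu^2/\kappa^2$. Now (3) with $\theta=\mu$ completes the proof of (6).

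For (7), put $n=\sup_{d\le4r}v+Cr^{4/5}$ with $C$ large, and $\theta=\min(3n,\mu)$. By (6), $\zeta(x,\theta)\ge\sup_{d\le4r}v+r$ whenever $r/2\le d(x)\le3r$. Thus $w$, extended by odd reflection of $w-\mu$ across $z=\mu$, is positive and harmonic in the disc of radius $r/2$ about $(x,\zeta)$. Hence $\sqrt G\le4\theta/r$ at these points, and (3) gives (7). ∎

**Lemma 3.** *There is an absolute constant $\mu_0>0$ with the following property. Let $R\le\min(1,\kappa,L/2)$. Suppose that a solution satisfies $v(0)\le M(d/R)^{4/5}$ and, on $[0,t_1]$,*
$$-M\le v\le\mu-\kappa,\qquad v\le\mu_0\ \text{ where }d\le R.$$
*Then $v\le C(d/R)^{4/5}$ and $\|g(t)\|_1\le C/R$ on $[0,t_1]$.*

*Proof.* Let $\Lambda=\sup v^+/d^{4/5}<\infty$, the supremum being over $[0,t_1]\times(0,L)$. Use (7) for $4r\le R$ and (6) otherwise:
$$\int_{r\le d\le2r}g\le(4C_0\mu_0\Lambda+CR^{-4/5})\,r^{-1/5}.$$
The Dirichlet heat kernel obeys the standard bound
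$$\Gamma(t,x,x')\le C_1t^{-1/2}\min\{1,d(x)d(x')/t\}\,e^{-|x-x'|^2/8t}.$$
Consequently $\int_0^\infty\sup_{r\le d(x')\le2r}\Gamma\,dt\le C_2\min\{d(x),r\}$, with absolute constants.

Sum over dyadic $r$ in Duhamel's formula. Since $d^{4/5}$ is concave, we obtain $\Lambda\le C_3\mu_0\Lambda+CR^{-4/5}$ with $C_3$ absolute. Take $\mu_0=1/(2C_3)$. This bounds $\Lambda$. Inserting that bound into (7), summing, and using (6) bounds $\|g\|_1$. ∎

We also need a linear estimate. At a point $(t_0,x_0)$, let $I_\sigma=(x_0-\sigma,x_0+\sigma)$ and $\mathcal C_\sigma=(t_0-\sigma^2,t_0]\times I_\sigma$. Call a continuous function $V$ *$(e,p)$-flat at scale $\sigma$* if $|V-px-\mathrm{const}|\le e\sigma$ on $\mathcal C_\sigma$. If $V_t-V_{xx}=g(t)$, with measures $g(t)$, put
$$m(\sigma)=\operatorname*{ess\,sup}_{t_0-\sigma^2<t<t_0}|g(t)|(I_\sigma).$$

**Lemma 4.** *There are absolute constants $\vartheta\in(0,1/4)$ and $C$ such that $(e,p)$-flatness at scale $\sigma$ implies $(e',p')$-flatness at scale $\vartheta\sigma$, with*
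$$e'=e/2+Cm(\sigma/2),\qquad|p'-p|\le C\big(e+m(\sigma/2)\big).$$

*Proof.* The heat potential of $g1_{\mathcal C_{\sigma/2}}$ is bounded by $\sigma m(\sigma/2)$. Subtract it and the affine function from $V$. The remainder is caloric in $\mathcal C_{\sigma/2}$ and bounded by $(e+m)\sigma$. On $\mathcal C_{\vartheta\sigma}$, it differs from its first-order Taylor polynomial in $x$ by at most $C\vartheta^2(e+m)\sigma$. Choose $\vartheta$ small. ∎

In particular, if $m(\sigma)\le C\sigma^\gamma$ and $\vartheta^\gamma>1/2$, then at the scales $\sigma_j=\vartheta^j\sigma_0$ we get
$$e_j+|p_{j+1}-p_j|\le C\sigma_j^\gamma.\tag{8}$$

## 3. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Suppose the theorem fails. Then $T_m<\infty$, $v\le\mu-\kappa$, and $v\le\mu_0$ on $[0,T_m)\times\{d\le R\}$ for some $\kappa,R>0$. Comparison gives $v\ge-Cd$. Lemma 3 gives $|v|\le Cd^{4/5}$ and $\|g(t)\|_1\le C$.

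Extend $v$ oddly across the endpoints. By Lemma 4, for $t\ge T_m/2$ it is $(K,p)$-flat at every point and every small scale $\sigma$, with a fixed large $K$ and $|p|\le C\log(1/\sigma)$.

*Decay of the potential.* Fix such a time and a point $\mathbf p=(x_0,v(x_0))$. Let $r\le r_0:=\min(d(x_0),\kappa)$. Flatness at scale $r/(4K)$ shows that $v\ge v(x_0)-r/2$ on one of the two intervals of length $r/(4K)$ adjacent to $x_0$. So the circle $\partial B_r(\mathbf p)$ has an arc of angle at least $1/(4K)$ outside $\Omega$.

Extend $w$ by zero across the graph and put $D(r)=\int_{B_r(\mathbf p)}|\nabla w|^2$. Wirtinger's inequality gives
$$D(r)=\int_{\partial B_r}w\,\partial_rw\le\frac r{2\alpha}D'(r),\qquad \alpha=\frac{\pi}{2\pi-1/(4K)}\in\Big(\frac12,\frac45\Big).$$
By (6) and Caccioppoli's inequality, $D(r_0/2)\le Cr_0^{8/5}$. Hence $D(r)\le Cr^{2\alpha}$ for $r\le r_0/2$. Subharmonicity and Wirtinger's inequality now yield
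$$w\le Cr^\alpha\quad\text{on }\Omega\cap B_r(\mathbf p).$$
For $r\ge r_0/4$ this bound follows directly from (6).

*Decay of the force.* Let $r\le d(x_0)/4$ be small. The oscillation of $v$ on $I_{3r}$ is at most $Cr\log(1/r)$. Take $\theta=C(r\log(1/r))^\alpha$ with $C$ large. Then $\zeta(\cdot,\theta)\ge\sup_{I_{3r}}v+r$ on $I_{2r}$. As in Lemma 2,
$$\int_{I_r}g\le C\theta^2/r\le Cr^\gamma$$
for a small $\gamma>0$, because $\alpha>1/2$. For $r>d(x_0)/4$, the same bound follows by summing (7). By (8), $v(t)$ is bounded in $C^{1,\gamma}[0,L]$ as $t\to T_m$.

*Continuation.* Now (6) gives $w\le Cr_0\log(K/r_0)$ on $B_{r_0}(\mathbf p)$. The boundary $C^{1,\gamma}$ estimate for harmonic functions [11, §8.11], rescaled to this disc, gives
$$g(x)\le C\log^2(K/d(x)),\qquad |g(x)-g(x')|\le C\log^2(K/d(x))\Big(\frac{|x-x'|}{d(x)}\Big)^\gamma$$
for $|x-x'|\le d(x)/2$. So $g(t)$ is bounded in $W_q^{\gamma'}$ for $0<\gamma'<\min(\gamma,1/q)$.

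The Dirichlet heat semigroup maps $W_q^{\gamma'}$ to $W_q^2$ with norm $O(t^{-1+\gamma'/2})$. Therefore $v(t)$ is bounded in $W_q^2$, contradicting $T_m<\infty$. ∎

**Proof of Corollary C.** Here $v\ge0$, so $w\le z$ and $G(\cdot,\mu)\ge1$. By approximation, (3) applies to $\chi=\sin(\pi x/L)$ and gives
$$\int g\chi\ge\int g\chi^2\ge(1-\pi\varepsilon)^2L/2.$$
Since $v<\mu$,
$$\frac d{dt}\int v\chi\ge\varepsilon\big(\lambda(1-\pi\varepsilon)^2-\pi\big)>0.$$
But $\int v\chi$ is bounded. Hence $T_m<\infty$, and Theorem B applies. ∎

## 4. The profile and its spectrum

Where the membrane is steep and close to the wall, the field is about $v/x$. This suggests the local equation
$$V_t-V_{xx}=V^2/x^2,\tag{9}$$
which has the solution $F(x/\sqrt{-t})$. Self-similar solutions of such Hardy-type equations were studied in [8]. We prove what we need, writing $c=\mu_*$ from now on.

**Lemma 5.** *Equation (2) has a smooth bounded solution with $F'>0>F''$. As $y\to\infty$,*
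$$y^3F'\to2c^2,\qquad y^2(c-F)\to c^2.\tag{10}$$
*The function $P=yF'/F$ is strictly decreasing and $Q=y^3F'/F^2$ is strictly increasing.*

*Proof.* For $a>0$, solve
$$F'(y)=e^{y^2/4}\Big(a-\int_0^ye^{-\xi^2/4}F^2\xi^{-2}\,d\xi\Big),\qquad F(0)=0,$$
by contraction in $C^1$. The solution is smooth, depends continuously on $a$, and has $F''(0)=-a^2$.

The condition $F'>0>F''$ can first fail in two ways. Either $F'=0$, and then $F''<0$. Or $F''=0<F'$, and then $F'''=F'/2-(F^2/y^2)'>0$. These alternatives define disjoint open sets of $a$.

The second occurs for small $a$, since $F/a\to\int_0^ye^{\xi^2/4}d\xi$. The first occurs for large $a$. Indeed, $F(\cdot/a)$ tends to the solution of $U''=-U^2/y^2$ with $U(0)=0$, $U'(0)=1$. If $U'$ stayed positive, then $U'\ge\int_y^\infty U^2\xi^{-2}\,d\xi\ge U^2/y$, which is impossible for a global solution.

So some $a$ lies in neither set. For it, $F''<0$ means $Q<2$, whence $1/F(y)-1/F(\infty)\le y^{-2}$. Concavity then forces $F(\infty)<\infty$. Finally, $F'=e^{y^2/4}\int_y^\infty e^{-\xi^2/4}F^2\xi^{-2}d\xi$ gives (10).

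Let a dot denote $y\partial_y$. We have $0<P<1$, $P(0+)=1$, $P(\infty)=0$, and
$$\ddot P=(1-2P+y^2/2)\dot P+P(y^2-F).$$
The last term changes sign once, from negative to positive. If $\dot P(y_1)\ge0$, then $\dot P>0$ either on all of $(0,y_1)$ or on all of $(y_1,\infty)$. Both are impossible.

With $n=y^2(1/Q-1/2)$, we have $\dot P=P(1-P-n)$ and $\dot Q=Q(3-2P-n)$. At a critical point of $Q$ this gives
$$\ddot Q=-2Q(1-P)(3-P)<0.$$
Thus $Q$ would decrease from that point on, contradicting $Q<2=Q(\infty)$. ∎

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\rho$ refer to $L_2((0,\infty),\rho\,dy)$, where $\rho=e^{-y^2/4}$. Consider
$$\mathcal L=\partial_y^2-\tfrac y2\partial_y+2F/y^2$$
with a Dirichlet condition at $0$. Since $F/y^2\le C/y$, Hardy's inequality shows that its quadratic form defines a self-adjoint operator with compact resolvent. The function $h=yF'/\|yF'\|_\rho$ is positive and satisfies $\mathcal Lh=h$, so it is the first eigenfunction.

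The second eigenfunction $\varphi$, with eigenvalue $\nu$, is orthogonal to $h$ and changes sign once, say from positive to negative. Since $\mathcal LF=F^2/y^2$,
$$\nu\langle\varphi,h/P\rangle=\langle\varphi,h/Q\rangle.$$
By Lemma 5, the left inner product is negative and the right one is positive. Hence $\nu<0$, and for some $c_0>0$,
$$\langle\mathcal L\phi,\phi\rangle\le-c_0\|\phi\|_{H^1_\rho}^2+C\langle\phi,h\rangle^2\qquad(\phi\in H^1_\rho,\ \phi(0)=0).\tag{11}$$

## 5. The force in a thin gap

Equation (9) can fail when the membrane is not monotone, because peaks shield what lies behind them. For continuous $V$ on $[0,\infty)$, define
$$V^*(x)=\max_{[0,x]}V,\qquad A(x)=\{x'\le x:V(x')=V^*(x)\},$$
$$\bar g=\frac{(V^*)^2}{x^2},\qquad\mathcal E_\infty(V)=\int_0^\infty\frac{(V^*)^3}{3x^2}\,dx.$$

**Lemma 6.** *Let $v_n\le\mu-\kappa$ be admissible and symmetric about $L/2$, and let $r_n\to0$. Suppose that $V_n(x)=v_n(r_nx)\le Cx^{4/5}$ and $V_n\to V$ locally uniformly. Then $\frac{r_n}2\mathcal E(v_n)\to\mathcal E_\infty(V)$.*

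*Moreover, let $g_n(x)=r_n^2g[v_n](r_nx)$ and $\chi\in C_c^\infty(0,\infty)$. Then the lower and upper limits of $\int g_n\chi$ lie in*
$$\Big[\int\bar g(x)\min_{A(x)}\chi\,dx,\ \int\bar g(x)\max_{A(x)}\chi\,dx\Big].\tag{12}$$

*Proof.* Put $\Xi(z)=\inf\{x:V(x)\ge z\}\in(0,\infty]$ for $z>0$, and define $\Xi_n$ likewise. By Fubini's theorem, $\mathcal E_\infty(V)=\int_0^\mu z^2/\Xi\,dz$.

The potential falls from $z$ to $0$ along a horizontal segment of length $r_n\Xi_n(z)$, and $\Xi_n\to\Xi$ almost everywhere. The Cauchy–Schwarz inequality and Fatou's lemma give the lower bound for the energy.

For the upper bound, choose a positive Lipschitz function $\xi<\Xi$ on $(0,\mu]$, equal to a small multiple of $z^{5/4}$ near $0$, with $\int z^2/\xi$ as close to $\int z^2/\Xi$ as desired. For large $n$ we have $\xi\le\Xi_n$. On the left half of the domain, the function
$$\max\Big\{z^+\Big(1-\frac x{r_n\xi(z)}\Big)^+,\ \frac\mu\kappa(z-\mu+\kappa)^+\Big\}$$
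has the required boundary values and energy at most $r_n^{-1}\int z^2/\xi+O(1)$. Reflect it and use Dirichlet's principle.

Now apply this convergence to the symmetric perturbations corresponding to $V_n+\tau\chi$, for small $\tau>0$. By (4),
$$\limsup\int g_n\chi\le\big(\mathcal E_\infty(V+\tau\chi)-\mathcal E_\infty(V)\big)/\tau.$$
The right derivative of $(V+\tau\chi)^*(x)$ at $\tau=0$ is $\max_{A(x)}\chi$. Let $\tau\downarrow0$, and repeat with $-\chi$. ∎

Call a measure $g\ge0$ on $(0,\infty)$ a *force for $V$* if $\int\chi\,dg$ always lies in (12). Call $x$ a *record* if $A(x)=\{x\}$. Every force has the following properties, directly from (12).

* **(F1)** If $b>b'$ and $V(b)>\max_{[a,b']}V$, then $g([a,b'])\le\int_a^b\bar g$.
* **(F2)** On an open interval of records, $g=V^2/x^2$.
* **(F3)** If $a>0$ is a record, then $g([a,b])\ge\int_a^b\bar g$.

## 6. A trapping region and the proof of Theorem A

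Set $\kappa=\mu-c-\beta$. The initial value in Theorem A becomes
$$v(0,x)=F\big(x(L-x)/(L\sqrt{T_0})\big)$$
with $T_0$ small. The solution is nonnegative and symmetric about $L/2$.

We shall choose $Y$ large, then $\eta$ small, then $\ell$ small, and finally $T_0$ small. Unless stated otherwise, constants are independent of these four parameters, and $o(\cdot)$ refers to $Y\to\infty$. Put
$$\omega=c^2/Y^2,\qquad k=c-\omega/4,\qquad\delta=e^{-Y},\qquad N=(100Y)^2,$$
$$\underline F(y)=k+\eta\,\Big(\frac y{50Y}\Big)^N,\qquad 0<\eta\le\delta/N.$$
Let $\chi_Y$ be a standard cutoff, equal to $1$ on $[0,Y/2]$ and to $0$ beyond $3Y/4$.

For a trial time $T\in[T_0/2,2T_0]$, set $s=-\log(T-t)$, $y=x/\sqrt{T-t}$, and
$$f(s,y)=v(t,x),\qquad\phi=f-F,\qquad a(s)=\langle\chi_Y\phi,h\rangle,\qquad H=y^2(f-\underline F).$$
The trapping conditions are:

* **(T1)** $v\le\mu-\kappa$.
* **(T2)** $|\phi|\le\delta$ for $0\le y\le Y$.
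* **(T3)** $f(s,50Y)\ge k+2\eta$.
* **(T4)** $H(s,y)\ge\min\{0,H(s,y-\ell)\}$ for $Y/2\le y\le50Y$.
* **(T5)** $|a|\le\delta^2$.

Condition (T4) is a discrete form of monotonicity below the barrier $\underline F$.

For the profiles $f=F(by)$, the coefficient $a$ is strictly increasing in $b$. So (T5) defines an interval of $b$ around $1$, on which $|b-1|\le C\delta^2$. These profiles satisfy (T1)–(T4) strictly. For (T4), note that (10) gives, on $[Y/4,50Y]$,
$$H_y/y=yf_y+2(f-k)+O(\delta)=\omega/2+o(\omega)>0.\tag{13}$$

**Proposition 7.** *The parameters $Y,\eta,\ell$ can be chosen, with $Y$ arbitrarily large, so that the following holds for all small $T_0$. If (T1)–(T5) hold on $[0,t_1]$, where $t_1<\min(T,T_m)$, then (T1)–(T4) are strict at $t_1$. If also $|a|=\delta^2$ at that time, then $aa'>0$ there.*

**Proof of Theorem A.** As $T_0\to0$, the initial profile tends to $F(by)$ with $b=\sqrt{T/T_0}$, and its coefficient $a$ is increasing in $T$. So there is a compact interval of $T$ on which the initial value of $a$ runs from $-\delta^2$ to $\delta^2$, while (T1)–(T4) hold strictly.

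By Proposition 7, all conditions persist until $|a|$ first reaches $\delta^2$, and it does so transversally. The two sets of $T$ for which this happens before $\min(T,T_m)$, with $a=\delta^2$ or with $a=-\delta^2$, are therefore relatively open. They are disjoint, and each contains an endpoint. Hence some $T$ belongs to neither.

For this $T$, (T1)–(T5) hold on $[0,\min(T,T_m))$. If $T_m<T$, then (T2) gives $v\le\mu_0/2$ in a fixed neighbourhood of the walls, contradicting Theorem B. Moreover, (T2) gives
$$v(t,\sqrt{T-t})\ge F(1)/2.$$
This proves the gradient bound and shows that $T_m=T$. The lower bound on $u$ is (T1). The last assertion follows from (15) below. ∎

## 7. Proof of Proposition 7

### Uniform bounds

Assume (T1)–(T5) on $[0,t_1]$. By (T2), Lemma 3 applies up to each time $t\le t_1$, with $R$ a small fixed multiple of $\sqrt{T-t}$. Thus
$$0\le f\le Cy^{4/5},\qquad\|g(t)\|_1\le C/\sqrt{T-t}.\tag{14}$$

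The heat potential of a source bounded in $L_\infty(dt;L_1)$ is locally bounded in $L_\infty(dt;H^{5/4})$. It is also Hölder continuous, with exponents $1/4$ in time and $1/2$ in space.

For $R\le L/2$, the function $v(R^2\tau,R\xi)$ has such a source on $1/4<\xi<3/2$, uniformly in $R$, by (6). It is bounded, and its initial value is uniformly $C^2$ there. Subtracting the potential leaves a caloric function, so these bounds hold for $v(R^2\tau,R\xi)$ on $1/2\le\xi\le1$.

For $Y\sqrt{T-t}\le x\le L/2$, use this Hölder bound with $R=x$ to compare time $t$ with time $\max(0,T-x^2/Y^2)$. At the earlier time, $v=c+O(Y^{-2})$. Together with (T2), this gives
$$|f-c|\le CY^{-1/2}\qquad(y\ge Y/4,\ x\le L/2).\tag{15}$$
So **(T1) is strict**.

Interpolating between (15) and the $H^{5/4}$ bounds on dyadic intervals gives
$$\int_{y\ge Y/4,\ x\le L/2}f_y^2\,dy=o(1/Y).\tag{16}$$
Finally, $g\ge0$, (T3) and the minimum principle give
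$$f\ge k\qquad(y\ge50Y,\ x\le L/2).\tag{17}$$

### Limit flows

Fix $Y,\eta,\ell$. Take solutions $v_n$ with $T_0\to0$ and trial times $T_n$, trapped up to times $t_n$. Put $r_n=\sqrt{T_n-t_n}$ and
$$V_n(t,x)=v_n(T_n+r_n^2t,r_nx),\qquad -T_n/r_n^2\le t\le-1.$$
By (14), the odd extensions of $V_n$ satisfy the Hölder and local $H^{5/4}$ bounds uniformly, including at $x=0$. A subsequence converges locally uniformly, and in $H^1_{\rm loc}[0,\infty)$ at each time, to a function $V$.

If its initial time is finite, its initial profile is $F(by)$ with (T5). In that case, continue it backwards by the corresponding exact self-similar solution of (9). The earlier profiles are $F(b'y)$ with $b'$ between $b$ and $1$, so they are trapped too.

We call the resulting function on $(-\infty,-1]\times[0,\infty)$ a *limit flow*. With $T=0$, it satisfies (T1)–(T5), (14)–(17), and the Hölder bounds. By Lemma 6 and Fatou's lemma in time,
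$$V_t-V_{xx}=g(t),\qquad g(t)\text{ a force for }V(t)\text{ for almost every }t.$$
The odd extensions satisfy the same equation.

Identity (5) passes to the limit as
$$\int_{t'}^{t''}\!\!\int_0^\infty V_t^2\le E(t')-E(t''),\qquad E=\frac12\int_0^\infty V_x^2-\mathcal E_\infty(V).\tag{18}$$
Indeed, the electrostatic energies converge by Lemma 6. The elastic energies converge because the dyadic estimates bound their tails on $x\ge R$ by $C/R$.

The rescalings $V(R^2t,Rx)$, $R\ge1$, have all these properties with the same constants. So a conclusion proved at $t=-1$ holds, in similarity variables, at all earlier times. We now show that every limit flow satisfies the desired strict inequalities.

### Step 1. The local equation holds in the core

We first prove a regularity criterion. There is $e_*>0$ such that, for $\sigma\le1$ and $p>0$,
$$V\text{ is }(e,p)\text{-flat at scale }\sigma,\quad e+\sigma^{1/2}\le e_*p\quad\Longrightarrow\quad V_x(t_0,x_0)\ge p/2.\tag{19}$$
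The existence of the derivative is part of the conclusion.

Indeed, if $e<p/4$, then $V(t,x_0+\sigma)>\sup_{I_{\sigma/2}}V(t)$ at each time in the cylinder. Since $\bar g$ is bounded in $L_2$ by (14), property (F1) gives $m(\sigma/2)\le C\sigma^{1/2}$. Iterating Lemma 4 yields
$$\sum e_j+\sum|p_{j+1}-p_j|\le C(e+\sigma^{1/2}).$$
For small $e_*$, the condition $e_j<p_j/4$ therefore persists, and (19) follows.

By (T2), this criterion applies at $t=-1$, $0\le x\le Y-1$, with
$$\sigma=Y^{-7},\qquad p=F'(x)\ge C^{-1}Y^{-3},\qquad e\le C\sigma+\delta/\sigma.$$
So $f$ is strictly increasing on $[0,Y-1]$, and (9) holds there by (F2).

Interior estimates show that $\phi_y$ and $\phi_s$ are $O(Y\delta)$ on $[1,Y-2]$. In particular, $H_y>0$ on $[Y/4,3Y/4]$, as in (13).

### Step 2. Monotonicity below the barrier

**Claim.** *If $\ell$ is small, depending on $Y$ and $\eta$, the following holds for every limit flow. At each point with $Y/2\le y\le50Y$ and $H\le0$, the function $V$ is a smooth solution of (9) in a backward cylinder, and $H_y>0$.*

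Constants in this step may depend on $Y,\eta$, but not on $\ell$. By Step 1, it suffices to consider $\mathbf p=(-1,x_0)$ with $x_0\ge3Y/4$. By (T3) and Hölder continuity, $x_0$ stays a fixed distance below $50Y$.

Put $\underline V=\underline F(x/\sqrt{-t})$ and $p_*=\underline F'(Y/2)>0$. Iterating (T4) gives
$$f(s,y')\ge\min\{f(s,y),\underline F(y)\}+p_*(y'-y)\tag{20}$$
whenever $Y/2\le y\le y'\le50Y$ and $y'-y\in\ell\mathbb N$.

On $\mathcal C_\sigma(\mathbf p)$, both $V$ and $\min(V,\underline V)$ are within $C\sigma^{1/2}$ of $V(\mathbf p)$. So for $\ell\le\sigma\le\sigma_0$, with $\sigma_0$ fixed and small, (20) allows us to apply (F1) with $b\le x_0+C\sigma^{1/2}$. Since $\bar g$ is bounded here, $m(\sigma)\le C\sigma^{1/2}$.

Hence (8) holds down to scale $\ell$. At that scale, (20) gives $V(-1,x_0+\ell)-V(\mathbf p)\ge p_*\ell$. It follows that $p_j\ge p_*-C\sigma_j^\gamma$ at all these scales. Apply (19) at one fixed small scale to all nearby points. We obtain $\sigma_*>0$, independent of small $\ell$, such that
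$$V_x\ge p_*/4\quad\text{on }\mathcal C_{\sigma_*}(\mathbf p).\tag{21}$$

Suppose the claim fails for limit flows $V^{(n)}$ at points $\mathbf p_n$, with $\ell_n\to0$. Pass to a locally uniform limit $V$, with $\mathbf p_n\to\mathbf p=(-1,x_0)$. Then $V$ is supercaloric, $H(\mathbf p)\le0$, and $\min(H,0)$ is nondecreasing on $[Y/2,50Y]$. Set
$$W=V-\underline V,\qquad S=\underline V_{xx}-\underline V_t.$$
The choice of $N$ ensures that $S>0$ and $xS_x+2S>0$ for $0<y\le51Y$.

At time $-1$ we have $H\le0$ on $[Y/2,x_0]$. Otherwise, continuity and the monotonicity of $\min(H,0)$ would give $W\ge0$ in a backward cylinder at $\mathbf p$, with $W(\mathbf p)=0$. This is impossible because $W_t-W_{xx}\ge S>0$.

Thus $V(-1,\cdot)$ is nondecreasing on $[0,x_0]$, and strictly increasing on $[Y/2,x_0]$. Together with (21) and uniform convergence, this shows that a fixed smaller cylinder at $\mathbf p$ consists of records of $V^{(n)}$ for large $n$. By (F2), these functions solve (9) there and converge smoothly.

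The claim can therefore fail only through the sign of $H_y$. So $Z=xW_x+2W=H_y/y$ satisfies $Z(\mathbf p)\le0$. On the other hand, $Z\ge0$ wherever $W<0$ near $\mathbf p$. We assert that
$$Z=Z_x=0,\qquad Z_{xx}\ge0,\qquad Z_t\le0\qquad\text{at }\mathbf p.\tag{22}$$

If $W(\mathbf p)<0$, this holds because $\mathbf p$ is a minimum of $Z$ in a backward cylinder.

If $W(\mathbf p)=0$, then $W(-1,\cdot)$ is nonpositive to the left of $x_0$ and nonnegative to the right. Since $Z(\mathbf p)\le0$, we get $W_x=W_{xx}=0$ and $W_{xxx}\ge0$ at $\mathbf p$. Also $W_t=V^2/x^2+S>0$ there. So at $x_0$ and slightly earlier times, $W<0$ and $Z\ge0$. This again gives (22).

However, (9) implies
$$Z_t-Z_{xx}=2VV_x/x+xS_x+2S-2W_{xx}.$$
At $\mathbf p$, the relations $Z=Z_x=0$ give $W_{xx}=6W/x^2\le0$. So the right side is positive, contradicting (22). The claim follows.

Consequently $H$ has exactly one zero in $[Y/4,50Y]$. It is strictly increasing before that zero and positive after it. Hence **(T4) is strict**.

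With (17), we also obtain a smooth curve $X(t)>Y\sqrt{-t}$ such that
$$V<k\ \text{ for }x<X(t),\qquad V\ge k\ \text{ for }x\ge X(t).$$
In a neighbourhood of $\{0<x\le X(t)\}$, equation (9) holds and $V_x>0$.

### Step 3. The bound $X(t)\le20Y\sqrt{-t}$

Let
$$\Psi(y)=k-\tfrac9{10}c^2\Big(\big(\tfrac1y-\tfrac1{20Y}\big)^+\Big)^2.$$
At $y=Y$ we have $f=k-(\frac34+o(1))\omega>\Psi$. At $y=50Y$ we have $f\ge\Psi$.

Suppose $f<\Psi$ somewhere in between. For small $\alpha>0$, the function $\Psi-f+\alpha s$ then has a positive maximum over $s\le0$, $Y\le y\le50Y$. There $f<k$ and $\Psi'=f_y>0$, so $y<20Y$. At that point,
$$\alpha\ge f_s\ge\Psi''-\tfrac y2\Psi'+f^2/y^2\ge\big(\tfrac1{10}-o(1)\big)c^2/y^2.$$
This is false for small $\alpha$. Hence $f\ge\Psi$, which gives the bound.

### Step 4. The energy inequality bounds the flux through $X$

Work on $-4\le t\le-1$. On $0<x<Y/2$, the function $V=V^*$ solves (9) with right side bounded in $L_2$. Multiply by $V_t$, integrate, and subtract the resulting identity from (18). The boundary term $V_xV_t$ at $Y/2$ is $O(Y^{-5})$ by Step 1.

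By (15) and (16), the part of $E$ on $x>Y/2$ equals $-2c^3/(3Y)+o(1/Y)$ at both end times. Therefore
$$\int_{-4}^{-1}\!\int_{Y/2}^\infty V_t^2=o(1/Y).$$

Let $J(t)=\max_{[Y/2,X(t)]}V_x$. On that interval, $V_xV_{xx}\le V_xV_t$ and $\int V_x\le C\omega$. Thus
$$J^2\le CY^{-6}+C(J\omega)^{1/2}\|V_t\|_{L_2(Y/2,\infty)}.$$
So $J\le CY^{-3}+C\big(\omega\|V_t\|_{L_2(Y/2,\infty)}^2\big)^{1/3}$, and Hölder's inequality gives
$$\int_{-4}^{-1}J\,dt=o(1/Y).\tag{23}$$

### Step 5. The bound $X(t)>\frac32Y\sqrt{-t}$

In distributions, with $\delta_X$ the Dirac mass at $X(t)$,
$$(\partial_t-\partial_x^2)(k-V)^+=-1_{x<X}V^2/x^2-V_x\,\delta_X.$$
Test with a bump function $\chi\ge0$ of integral one, supported in $(\frac32Y,\frac74Y)$, with $|\chi^{(j)}|\le CY^{-1-j}$.

On its support, $(k-V)^+\le C\omega$. At $t=-4$, (T2) and (10) give $k-V=4c^2/x^2-\omega/4+o(\omega)$ there. Integrating over $[-4,-1]$ and using (23), we get
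$$\int\chi\,(k-V(-1))^+\ge\int\chi\frac{c^2}{x^2}-\frac\omega4-o(\omega)\ge\Big(\frac{16}{49}-\frac14-o(1)\Big)\omega>0.$$
Hence $X(-1)>\frac32Y$.

### Step 6. Improvement of (T3)

Similarly,
$$(\partial_t-\partial_x^2)(V-k)^+=1_{x>X}\,g-V_x\,\delta_X.$$
For $t\ge-4$, Step 3 gives $X\le40Y$. So (F3) gives $g(t)([X,100Y])\ge C^{-1}/Y$.

Test over $[-4,-2]$ with a cutoff equal to $1$ on $[0,100Y]$ and to $0$ beyond $200Y$. By (23),
$$CY\max_{[-4,-2]\times[0,200Y]}(V-k)^+\ge C^{-1}/Y-o(1/Y).$$
By Hölder continuity, $V-k\ge C^{-1}Y^{-2}$ on a segment $[t_2,t_2+\tau]\times\{x_2\}$. Here $t_2\in[-4,-2]$, $x_2\le200Y$, and $\tau=\tau(Y)\in(0,\frac12]$.

During this time $V\ge k$ on $x\ge x_2$. Comparison with the heat equation on that half-line gives $V(t_2+\tau)\ge k+\eta_1(Y)$ on $[201Y,202Y]$, with $\eta_1(Y)>0$. A second comparison, on $x\ge40Y$, gives
$$V(-1,50Y)\ge k+\eta_2(Y),\qquad\eta_2(Y)>0.$$
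The number $\eta_2$ does not depend on $\eta$ or $\ell$. Choose $\eta=\min(\eta_2/3,\delta/N)$, and then $\ell$ as in Step 2. Now **(T3) is strict**.

### Step 7. Stability of the core

By Step 5, for $s\le0$ and $0<y<\frac32Y$,
$$\phi_s=\mathcal L\phi+\frac{\phi^2}{y^2}=\phi_{yy}-\frac y2\phi_y+\frac{f+F}{y^2}\,\phi.\tag{24}$$
The function $\tilde\phi=\chi_Y\phi$ satisfies
$$\tilde\phi_s=\mathcal L\tilde\phi+\phi\tilde\phi/y^2+\mathcal R,\qquad\|\mathcal R\|_\rho\le e^{-Y^2/40},$$
since $\mathcal R$ is bounded and supported in $[Y/2,3Y/4]$. By (11), (T2), (T5) and Hardy's inequality,
$$\frac d{ds}\|\tilde\phi\|_\rho^2\le-c_0\|\tilde\phi\|_\rho^2+C\delta^4.$$
As $\tilde\phi$ is bounded for all $s\le0$, it follows that $\|\tilde\phi\|_\rho\le C\delta^2$.

By (24), $\phi/y$ solves a radial parabolic equation in $\mathbb R^3$ with smooth drift. Its potential is $O(|y|^{-6/5})$ near $0$, and hence is bounded in $L_{2,\rm loc}(\mathbb R^3)$. Since $2>3/2$, the local boundedness estimate gives $|\phi|\le C\delta^2y$ on any fixed interval $[0,Y_0]$.

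Fix $Y_0$ large, independently of $Y$. For $y\ge Y_0$, both $b(y)=y$ and $b(y)=e^{y^2/8}$ satisfy
$$-b''+\tfrac y2b'-2\mu b/y^2\ge b/4.$$
Use them as barriers in (24) on $[Y_0,\frac32Y]$, letting the initial time tend to $-\infty$. This gives
$$|\phi|\le C\delta^2y+Ce^{(y^2-9Y^2/4)/8}.$$
Thus $|\phi|\le C\delta^2y<\delta$ on $[0,Y]$, so **(T2) is strict**. Furthermore,
$$a'=a+\langle\chi_Y\phi^2/y^2+\mathcal R,h\rangle=a+O(\delta^4).$$
So $aa'>0$ whenever $|a|=\delta^2$.

### Conclusion

Fix $Y,\eta,\ell$ as above. If Proposition 7 failed along a sequence $T_0\to0$, we could form a limit flow from the times of failure. For that flow, (T2)–(T4) are strict at $t=-1$. By locally uniform convergence, they are strict for the approximating solutions as well. Strictness of (T1) was proved directly.

It remains to pass to the limit in $a'$. With $\varphi=\chi_Yh\rho$,
$$a_n'=\int f_n\big(\varphi''+(\tfrac y2\varphi)'\big)\,dy+\int g_n\varphi\,dy\qquad\text{at }t=-1.$$
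By Lemma 6 at this time and (F2), the measures $g_n$ converge weakly to $V^2/x^2$ on $(0,Y-1)$. Their masses are bounded by (14), and $\varphi(0)=0$. Hence $a_n'\to a'$, and transversality also holds for large $n$. This contradiction proves Proposition 7 and completes the proof of Theorem A. ∎
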